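\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hn}{\hat\nabla}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{Isometry groups of Euclidean submanifolds\\ of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\small Let $M^n$ be a simply connected Riemannian manifold isometrically immersed in $\R^{n+p}$. We prove that an isometric action on $M^n$ of a connected semisimple group whose simple factors have rank at least $6p$ is linear, in the following sense: $M^n$ maps smoothly, equivariantly and isometrically along the orbits into an orthogonal representation $V$ of dimension at most $n+p$. Near a generic point, the given immersion extends isometrically to a Riemannian product $B\times V$. Nothing is assumed about completeness or about the second fundamental form, and the bound on the rank is optimal up to a constant factor. We also show that every Lie algebra of Killing fields of $M^n$ has a subalgebra of codimension at most $33p^5$ that embeds into the Lie algebra of rigid motions of $\R^{n+p}$. As an application we extend Kobayashi's theorem on homogeneous hypersurfaces to all codimensions: a compact simply connected intrinsically homogeneous submanifold is fibered by products of Stiefel manifolds over a base whose dimension is bounded in terms of $p$.}

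\section{Introduction}

Let $f\colon M^n\to\R^{n+p}$, $p\geq1$, be a smooth isometric immersion of a connected Riemannian manifold, and let $G$ be a connected Lie group of isometries of $M^n$. Does the action of $G$ come from a linear one? For compact hypersurfaces with $n\geq3$, Moutinho and Tojeiro \cite{mt} showed that $f$ is always equivariant with respect to an orthogonal representation of $G$. Their argument combines Sacksteder's rigidity theorem \cite{sa} with an idea from \cite{mpst}. It generalizes Kobayashi's theorem \cite{ko} that round spheres are the only compact homogeneous Euclidean hypersurfaces.

As observed in \cite{mt}, equivariance is lost as soon as $p\geq2$, because one can follow an equivariant immersion by a bending of the surrounding space. Such a bending changes $f$, but not the action. Our main result says that, for groups that are large compared with $p$, the action is linear in every codimension.

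For a semisimple Lie group $G$ with Lie algebra $\g$, let $r(G)=r(\g)$ be the minimum of $h^\vee-1$ over the simple ideals of $\g_\C$, where $h^\vee$ is the dual Coxeter number. Its values are
$$
\begin{array}{c|cccccccc}
G&SU(m)&SO(m),\ m\geq5&Sp(m)&G_2&F_4&E_6&E_7&E_8\\ \hline
r(G)&m-1&m-3&m&3&8&11&17&29
\end{array}
$$
so $r(G)$ is at least the smallest rank of a simple ideal of $\g_\C$.

\begin{theorem}\label{thm:main}
Let $f\colon M^n\to\R^{n+p}$ be an isometric immersion of a simply connected Riemannian manifold. Let $G$ be a connected semisimple Lie group with $r(G)\geq6p$ that acts isometrically on $M^n$ with discrete kernel. Then $G$ is compact, and there exist an orthogonal representation $\Phi\colon G\to SO(V)$, with finite kernel and no nonzero fixed vector, and a smooth map $F\colon M^n\to V$ such that
$$F\circ g=\Phi(g)\circ F\quad\mbox{for all }g\in G$$
and the following hold.
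\begin{itemize}
\item[$(i)$] For every $x\in M^n$, the subspace $F_*T_xM$ has codimension at most $p$ in $V$. In particular, $\dim V\leq n+p$.
\item[$(ii)$] One has $|F_*Y|\leq|Y|$ for all $Y\in TM$, and $\<F_*X,F_*Y\>=\<X,Y\>$ whenever $X$ is tangent to an orbit. In particular, $F$ maps every orbit onto an orbit of $\Phi$ by a Riemannian covering.
\item[$(iii)$] Each point of an open dense subset has a neighborhood $U$ on which
$$f=h\circ(\beta,F).$$
Here $\beta\colon U\to B$ is a submersion to a Riemannian manifold whose differential vanishes along the orbits, $(\beta,F)\colon U\to B\times V$ is an isometric embedding, and $h$ is an isometric immersion into $\R^{n+p}$ of an open subset of the Riemannian product $B\times V$.
\end{itemize}
\end{theorem}

If $M^n$ is not simply connected, the theorem applies to its universal covering. The statement fails for $r(G)=p-3$, even for compact $M^n$ (Remark \ref{re:sharp}). Thus the order of the bound is the right one, although we do not claim that the constant $6$ is best possible.

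\begin{corollary}\label{cor:equiv}
Under the assumptions of Theorem \ref{thm:main}:
\begin{itemize}
\item[$(i)$] either $f$ is equivariant with respect to an action of $G$ by rigid motions of $\R^{n+p}$, or at each point of a nonempty open subset some nonzero shape operator has rank at most $p$;
\item[$(ii)$] if the action has cohomogeneity at most one, then near each point of an open dense subset $f$ is the composition of a locally equivariant isometric immersion into a Euclidean space with an isometric immersion of an open subset of that space.
\end{itemize}
\end{corollary}

Equivariance is classical for immersions of type number at least three, since these are rigid by Allendoerfer's theorem \cite{al}. Without such a hypothesis, the main tools have been the theory of compositions \cite{dt} and that of genuine deformations \cite{df,fg}, which compare two immersions at a time on the components of an open dense subset. In Theorem \ref{thm:main}, one map $F$ serves the whole group and is smooth on all of $M^n$. The theorem of Moore and Schlafly \cite{ms} embeds any compact $G$-manifold isometrically and equivariantly in some representation, but does not relate the dimension of that representation to $p$.

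The next result makes no assumption on the group.

\begin{theorem}\label{thm:any}
Let $f\colon M^n\to\R^{n+p}$ be an isometric immersion, let $\g$ be any Lie algebra of Killing fields of $M^n$, and let $x\in M^n$. Then there exist a subalgebra $\g'\subset\g$ of codimension at most $33p^5$ and an injective homomorphism $K\mapsto\tilde K$ of $\g'$ into the Lie algebra of Killing fields of $\R^{n+p}$ such that
$$\tilde K(f(x))=f_*K(x),\qquad \<\tilde\nabla_{f_*X}\tilde K,f_*Y\>=\<\nabla_XK,Y\>$$
for all $X,Y\in T_xM$, where $\tilde\nabla$ is the Euclidean derivative.
\end{theorem}

We apply these results to intrinsically homogeneous submanifolds. After Kobayashi's theorem, the compact ones of codimension two were classified by Castro and Noronha \cite{cn}; see \cite{gv} for recent work in that codimension. We know of no corresponding result for $p\geq3$.

The role of the spheres is now played by the {\em Stiefel manifolds\/}
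$$\{A\in\F^{m\times k}: A^*A=Q\},\qquad \F=\R,\C,\Hy,\quad 1\leq k\leq m-2,$$
where $Q$ is a positive definite Hermitian matrix and the metric is induced from the Euclidean space $\F^{m\times k}$. Such a manifold is simply connected and homogeneous, and has codimension $k+\frac12k(k-1)\dim_\R\F$. For $k=1$ it is a round sphere.

\begin{corollary}\label{cor:stiefel}
Under the assumptions of Theorem \ref{thm:main}, suppose that $G$ is transitive and that $r(G)\geq30$. Then $F$ is an isometry of $M^n$ onto a product of Stiefel manifolds whose codimensions add up to at most $p$.
\end{corollary}

Finally, we remove the hypothesis on the group.

\begin{theorem}\label{thm:hom}
For every $p$ there is a constant $c(p)$ with the following property. Let $M^n$ be a compact simply connected homogeneous Riemannian manifold that admits an isometric immersion into $\R^{n+p}$. Then there exist a Riemannian submersion $\pi\colon M^n\to M_0$ onto a homogeneous space of dimension at most $c(p)$, and a smooth map $F$ into a Euclidean space $V$ of dimension at most $n+p$, such that:
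\begin{itemize}
\item[$(i)$] $F$ maps each fiber of $\pi$ isometrically onto a (possibly empty) product of Stiefel manifolds, of codimension at most $c(p)$ in $V$;
\item[$(ii)$] the metric of $M^n$ is $F^*\<\,,\,\>+\pi^*g_0$ for a positive semidefinite symmetric tensor $g_0$ on $M_0$.
\end{itemize}
\end{theorem}

The empty product is a point. The base cannot be omitted: by Nash's theorem, for any compact $M_0$ the products $M_0\times\mathbb{S}^m$ have isometric immersions of codimension independent of $m$.

The proofs start from the map $K\mapsto\nabla K$ at a single point. By the Gauss equation, its failure to be a representation is a sum of $p$ exterior squares. In Section \ref{s:dil} we show that it can be completed to a representation by adding at most $p$ dimensions. A theorem of Joris then shows that this representation depends smoothly on the point, even where the ranks of the shape operators jump.

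\section{Dilations}\label{s:dil}

This section is algebraic. Let $\g$ be a finite-dimensional real Lie algebra, and let $T$ and $N$ be Euclidean vector spaces with $\dim N=p$. We use alternating forms on $\g$ with the Chevalley--Eilenberg differential. Thus, for $1$-forms with values in linear maps,
$$d\lambda(K,K')=-\lambda([K,K']),\qquad (\lambda\wedge\mu)(K,K')=\lambda(K)\mu(K')-\lambda(K')\mu(K).$$
A $1$-form $\rho$ is a representation exactly when $d\rho+\rho\wedge\rho=0$.

We call linear maps $\sigma\colon\g\to\so(T)$ and $b\colon\g\to\Hom(T,N)$ a {\em Gauss pair\/} if
\begin{equation}\label{eq:gauss}
d\sigma+\sigma\wedge\sigma=b^*\wedge b.
\end{equation}
A subspace used as a subscript denotes orthogonal projection. A {\em dilation along\/} a subspace $L\subset N$ is a representation $\rho\colon\g\to\so(T\oplus N)$ that is trivial on $N\cap L^\perp$ and satisfies
$$\rho(K)y=\sigma(K)y+b_L(K)y,\qquad K\in\g,\ y\in T.$$

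Put $\Theta=db+b\wedge\sigma$. For $\xi\in N$ and $y\in T$, define a linear map $b_\xi\colon\g\to T$, a $1$-form $\omega_\xi(y)$ and a $2$-form $\Theta_\xi(y)$ by
$$b_\xi(K)=b(K)^*\xi,\qquad\omega_\xi(y)=\<b(\cdot)y,\xi\>,\qquad\Theta_\xi(y)=\<\Theta(\cdot,\cdot)y,\xi\>.$$
Directly from the definitions,
\begin{equation}\label{eq:theta}
\Theta_\xi(y)=d\omega_\xi(y)\quad\mbox{on }\ker b_\xi\times\ker b_\xi.
\end{equation}
Differentiating (\ref{eq:gauss}) gives the Bianchi identity $\Theta^*\wedge b=b^*\wedge\Theta$. With the index $a$ referring to an orthonormal basis of $N$, it reads
\begin{equation}\label{eq:bianchi}
\sum_a\Theta_a(y)\wedge\omega_a(z)=\sum_a\Theta_a(z)\wedge\omega_a(y),\qquad y,z\in T.
\end{equation}

The first three lemmas are versions of known facts, which we prove in the form needed. Lemma \ref{le:reg} uses regular elements as in Moore \cite{mo} (compare \cite{bs}). Lemmas \ref{le:ext} and \ref{le:type} are the algebra behind Allendoerfer's theorem \cite{al} that the Gauss equation implies the Codazzi and Ricci equations when the type number is at least four.

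\begin{lemma}\label{le:reg}
$(i)$ If $A_0$ has maximal rank in a vector space of linear maps, then $A(\ker A_0)\subset\operatorname{Im}A_0$ for every $A$ in that space.

$(ii)$ Let $D\subset\g$ and $L\subset N$ be subspaces such that $\rank b_\xi|_D\geq t\dim L$ for all nonzero $\xi\in L$. Then, for $(y_1,\dots,y_t)$ in an open dense subset of $T^t$, the map $K\mapsto(b_L(K)y_1,\dots,b_L(K)y_t)$ sends $D$ onto $L^t$.
\end{lemma}
\proof $(i)$ Otherwise $A_0+\epsilon A$ would have larger rank for small $\epsilon\neq0$.

$(ii)$ It suffices to find one such $t$-tuple. Let $\ell=\dim L$, choose $y_1,\dots,y_{t-1}$ by induction, and let $D'\subset D$ be the common kernel of the maps $b_L(\cdot)y_i$, $i<t$. Choose $y_t$ so that $b_L(\cdot)y_t|_{D'}$ has maximal rank. If a nonzero $\xi\in L$ were orthogonal to its image, then by $(i)$ the map $b_\xi$ would vanish on its kernel. That kernel would have codimension less than $t\ell$ in $D$, a contradiction.\qed

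\begin{lemma}\label{le:ext}
Let $\omega_a\colon T\to\g^*$, $1\leq a\leq\ell$, be linear maps such that the $4\ell$ forms $\omega_a(y_i)$ are linearly independent for some $y_1,\dots,y_4\in T$. Let $k\in\{1,2\}$.
\begin{itemize}
\item[$(i)$] If $k$-forms $\gamma_a$ satisfy $\sum_a\gamma_a\wedge\omega_a(y_i)=0$ for $1\leq i\leq4$, then they vanish.
\item[$(ii)$] If linear maps $\Psi_a\colon T\to\Lambda^k\g^*$ are such that $\sum_a\Psi_a(y)\wedge\omega_a(z)$ is symmetric in $y$ and $z$, then $\Psi_a=\sum_bc_{ab}\wedge\omega_b$ for some $(k-1)$-forms $c_{ab}=-c_{ba}$.
\end{itemize}
\end{lemma}
\proof Let $P_i$ be the span of the $\omega_a(y_i)$, and let $P_0$ be a complement of $P_1\oplus\dots\oplus P_4$. We grade $\Lambda\g^*$ by the degree in each $P_i$.

In $(i)$, a nonzero homogeneous component of $\gamma_a$ would have positive degree in each of $P_1,\dots,P_4$, which is impossible.

For $(ii)$, fix $i\neq j$ and consider the equation
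\begin{equation}\label{eq:ij}
\sum_a\Psi_a(y_i)\wedge\omega_a(y_j)=\sum_a\Psi_a(y_j)\wedge\omega_a(y_i).
\end{equation}
It shows that a nonzero component of $\Psi_a(y_i)$ of degree zero in $P_i$ has positive degree in $P_j$. This cannot hold for three values of $j$. Hence
$$\Psi_a(y_i)\equiv\sum_bc^i_{ab}\wedge\omega_b(y_i)\pmod{\Lambda^2P_i},$$
with $c^i_{ab}$ of degree zero in $P_i$.

If $k=1$, then (\ref{eq:ij}) gives $c^i_{ab}=-c^j_{ba}$ for $i\neq j$. Using three indices, we see that $c^i=c$ is skew-symmetric and independent of $i$. If $k=2$, the same relation holds for the $P_m$-components of $c^i$ and $c^j$ whenever $m\neq i,j$. For each $m$ there are at least three indices $i\neq m$, so these components equal one skew-symmetric matrix. In this case let $c$ be the sum of these matrices over $m=0,\dots,4$.

Subtracting $\sum_bc_{ab}\wedge\omega_b$ from $\Psi_a$ preserves the hypothesis, so we may assume $\Psi_a(y_i)\in\Lambda^2P_i$. The two sides of (\ref{eq:ij}) then have different degrees, whence $\Psi_a(y_i)=0$. Now $(i)$, applied to $\gamma_a=\Psi_a(y)$, gives $\Psi_a=0$.\qed

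\begin{lemma}\label{le:type}
If $(\sigma,b_L)$ is a Gauss pair and $\rank b_\xi\geq4\dim L$ for all nonzero $\xi\in L$, then there is a dilation along $L$.
\end{lemma}
\proof We may assume $L=N$. By Lemma \ref{le:reg}-$(ii)$, we can apply Lemma \ref{le:ext}-$(ii)$ to (\ref{eq:bianchi}). It gives $c\colon\g\to\so(L)$ with $\Theta+c\wedge b=0$. Set
$$\rho=\begin{pmatrix}\sigma&-b^*\\ b&c\end{pmatrix},\qquad\Omega=d\rho+\rho\wedge\rho.$$
All blocks of $\Omega$ vanish, except possibly the $\so(L)$-block $\gamma$. The $\Hom(T,L)$-block of $d\Omega=\Omega\wedge\rho-\rho\wedge\Omega$ is $\gamma\wedge b=0$. So $\gamma=0$ by Lemma \ref{le:ext}-$(i)$.\qed

The difficulty lies in the directions $\xi$ for which $b_\xi$ has small rank. The next lemma controls their contribution to (\ref{eq:gauss}).

\begin{lemma}\label{le:low}
Let $(\sigma,b)$ be a Gauss pair, let $N=L\oplus S$ be an orthogonal decomposition, and let $D\subset\g$ be a subspace of codimension $q$. Assume that $b_S|_D=0$ and that $\rank b_\xi|_D\geq2\dim L$ for all nonzero $\xi\in L$. Then there exist $u_1,\dots,u_q\in\g^*$ such that
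\begin{itemize}
\item[$(i)$] each $du_i$ restricts to zero on a subspace of codimension at most $q+2p$;
\item[$(ii)$] $(b_S^*\wedge b_S)(K,\cdot)=0$ for every $K\in\bigcap_i\ker u_i$.
\end{itemize}
\end{lemma}
\proof Take $(y,z)$ in the dense set given by Lemma \ref{le:reg}-$(ii)$ for $t=2$, and put
$$D'=\{K\in\g:b_L(K)y=b_L(K)z=0\},\qquad\Omega_{yz}=\sum_j\omega_j(y)\wedge\omega_j(z),$$
where $j$ refers to an orthonormal basis of $S$. Then $\g=D+D'$.

Evaluate (\ref{eq:bianchi}) on $K_1,K_2\in D\cap D'$ and $K\in D'$. The terms coming from $L$ vanish. By (\ref{eq:theta}), the remaining ones give $du(K_1,K_2)=0$, where
$$u=\sum_j\big(\omega_j(z)(K)\,\omega_j(y)-\omega_j(y)(K)\,\omega_j(z)\big)=\Omega_{yz}(\cdot,K).$$
Since $\Omega_{yz}(\cdot,D)=0$, every form $\Omega_{yz}(\cdot,K)$ with $K\in\g$ has the property in $(i)$. As $(y,z)$ and $K$ vary, these forms all annihilate $D$, so $q$ of them span the rest. They satisfy $(ii)$ because the pairs $(y,z)$ are dense.\qed

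In the rest of this section $\g$ is semisimple and $r=r(\g)$. The size of $\g$ enters through the following fact.

\begin{lemma}\label{le:span}
If $D$ is a subspace of codimension less than $r$ of $\g$, or a complex subspace of codimension less than $r$ of $\g_\C$, then the brackets of elements of $D$ span the whole algebra. In particular, every $\g$-module of dimension less than $r$ is trivial.
\end{lemma}
\proof Let $u\neq0$ be a linear form. The rank of $du$ is the dimension of the coadjoint orbit of $u$. In a complex simple Lie algebra, the least dimension of a nonzero orbit is that of the minimal nilpotent orbit, which is $2h^\vee-2$ by \cite{wa}. So $du$ has rank at least $2r$ and cannot restrict to zero on $D$. For the last assertion, take for $D$ the stabilizer of a vector.\qed

\begin{proposition}\label{prop:dil}
Let $(\sigma,b)$ be a Gauss pair and assume $r\geq6p$. Then there is an orthogonal decomposition $N=L\oplus S$ such that
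\begin{itemize}
\item[$(i)$] $D=\{K\in\g:b_S(K)=0\}$ has codimension at most $2p$;
\item[$(ii)$] $\rank b_\xi|_D\geq4p$ for all nonzero $\xi\in L$;
\item[$(iii)$] there is a dilation along $L$.
\end{itemize}
\end{proposition}
\proof Choose $y,z\in T$ so that both $K\mapsto b(K)y$ and $K\mapsto(b(K)y,b(K)z)$ have the largest possible rank; these are open dense conditions. Let $D_y$ and $D_{yz}$ be their kernels, and define
$$L=b(D_y)z,\qquad S=N\cap L^\perp.$$

Let $K\in D_{yz}$ and $w\in T$. By Lemma \ref{le:reg}-$(i)$, there is $K'\in\g$ such that $(0,b(K)w)=(b(K')y,b(K')z)$. Thus $b(K)w\in L$. This shows that $D_{yz}\subset D$ and proves $(i)$.

Now let $\xi=b(K)z\neq0$ with $K\in D_y$. Again by Lemma \ref{le:reg}-$(i)$ we have $\xi\in b(\g)y$, so $\omega_\xi(y)\neq0$. Evaluate (\ref{eq:bianchi}) on $(K_1,K_2,K)$ with $K_1,K_2\in D_{yz}$. The right side vanishes, and the left side is $\Theta_\xi(y)(K_1,K_2)$. By (\ref{eq:theta}), the nonzero form $\omega_\xi(y)$ therefore annihilates all brackets of elements of $D_{yz}\cap\ker b_\xi$. By Lemma \ref{le:span}, this subspace has codimension at least $r$. Hence
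$$\rank b_\xi|_{D_{yz}}\geq r-2p\geq4p,$$
which proves $(ii)$.

We can now apply Lemma \ref{le:low} with $q\leq2p$. Since $q+2p<r$, the forms $u_i$ vanish by Lemma \ref{le:span}. So $b_S^*\wedge b_S=0$, and $(\sigma,b_L)$ is a Gauss pair. Lemma \ref{le:type} gives $(iii)$.\qed

We need the uniqueness of this dilation over the complex numbers. Extend the inner products complex bilinearly. Let $\mathcal X$ be the complex algebraic set of pairs $(\rho,e)$, where $\rho\colon\g_\C\to\so(T_\C\oplus N_\C)$ is a representation and $e\colon\g_\C\to\Hom(T_\C,N_\C)$ is a linear map whose kernel has codimension at most $2p$. Define
$$\Pi(\rho,e)=\rho(\cdot)|_{T_\C}+e.$$
The dilation in Proposition \ref{prop:dil} satisfies $(\rho,b_S)\in\mathcal X$ and $\Pi(\rho,b_S)=\sigma+b$.

\begin{lemma}\label{le:unique}
If $r\geq6p$, then $\Pi$ is injective on $\mathcal X$.
\end{lemma}
\proof Suppose $\Pi(\rho,e)=\Pi(\rho',e')$, and put $\delta=\rho-\rho'$. Then
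\begin{equation}\label{eq:diff}
\delta([K,K'])=\rho(K)\delta(K')-\rho(K')\delta(K)+\delta(K)\rho'(K')-\delta(K')\rho'(K).
\end{equation}
Moreover, $\delta(K)T_\C=0$ for $K\in\ker e\cap\ker e'$. Fix $y\in T_\C$. The elements $K\in\ker e\cap\ker e'$ with $\rho'(K)y\in T_\C$ form a subspace of codimension at most $5p$. By (\ref{eq:diff}), $\delta([K,K'])y=0$ for any two of them. Lemma \ref{le:span} gives $\delta(\g_\C)T_\C=0$.

By skew-symmetry, every $\delta(K)$ now takes values in $N_\C$. Fix any vector $v$. The conditions $\delta(K)v=0$ and $\rho'(K)v\in T_\C$ define a subspace of codimension at most $2p$, and the same argument gives $\delta(\g_\C)v=0$. So $\rho=\rho'$, and then $e=e'$.\qed

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

We will apply Proposition \ref{prop:dil} at every point of $M^n$. The dimension of $L$ may jump, and $\Pi$ need not be an immersion, so smooth dependence on the point requires an argument. It rests on two results.

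The first is Joris' theorem \cite{jo}: {\em if $t$ is a complex-valued function on an open subset of $\R^n$ such that $t^2$ and $t^3$ are smooth, then $t$ is smooth}. The complex-valued case is in \cite{jp}, and Boman's theorem \cite{bo} reduces the statement to $n=1$.

The second is due to Swan \cite[\S2]{sw}. An integral extension $\mathcal A\subset\mathcal B$ of commutative rings is {\em subintegral\/} if it induces a bijection on prime ideals and isomorphisms on all residue fields. In that case, {\em for every ring $\mathcal C$ with $\mathcal A\subset\mathcal C\subsetneq\mathcal B$ there is $t\in\mathcal B\setminus\mathcal C$ with $t^2,t^3\in\mathcal C$}.

\begin{lemma}\label{le:smooth}
Let $\mathcal X\subset\C^k$ be an algebraic set, and let $\Pi\colon\C^k\to\C^l$ be a polynomial map that is injective on $\mathcal X$. If $u\colon M^n\to\mathcal X$ is continuous and $\Pi\circ u$ is smooth, then $u$ is smooth.
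\end{lemma}
\proof Fix $x\in M^n$. Let $\mathcal B$ be the reduced ring of germs at $u(x)$ of holomorphic functions on $\mathcal X$, and let $\mathcal A\subset\mathcal B$ consist of the pullbacks by $\Pi$ of holomorphic germs on $\C^l$. We use the standard theory of finite holomorphic maps \cite{gr}. Since $u(x)$ is isolated in its fiber, $\Pi$ is locally a finite map onto an analytic set. The local ring of that set is $\mathcal A$, and $\mathcal B$ is finite over $\mathcal A$.

Prime ideals correspond to irreducible analytic subgerms, and their residue fields are the fields of meromorphic functions on those subgerms. Being finite and injective, $\Pi$ is a homeomorphism of germs and induces a bijection on irreducible subgerms. On each of them it is a one-sheeted analytic covering, hence bimeromorphic. So $\mathcal A\subset\mathcal B$ is subintegral.

Let $\mathcal C$ be the ring of all $t\in\mathcal B$ such that $t\circ u$ is smooth near $x$. It contains $\mathcal A$. By Joris' theorem it contains $t$ whenever it contains $t^2$ and $t^3$. By Swan's result, $\mathcal C=\mathcal B$. In particular, the coordinates of $u$ are smooth near $x$.\qed

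We identify $T_xM$ with its image under $f_*$, so that $\R^{n+p}=T_xM\oplus T^\perp_xM$. We write $\alpha$ for the second fundamental form and $A_\xi$ for the shape operators. An element $K\in\g$ is identified with the Killing field it induces, and the bracket is then $[K,K']=\nabla_{K'}K-\nabla_KK'$. At a point $x$, set
\begin{equation}\label{eq:pair}
\sigma(K)X=\nabla_XK,\qquad b(K)X=\alpha(K,X).
\end{equation}
Differentiate the formula for the bracket, using $\nabla_X(\sigma(K))=R(X,K)$ and the first Bianchi identity. This gives Kostant's formula \cite{kos}
$$[\sigma(K),\sigma(K')]-\sigma([K,K'])=R(K,K').$$
By the Gauss equation, $(\sigma,b)$ is a Gauss pair. Since $\alpha$ is symmetric, any dilation $\rho$ of it satisfies
\begin{equation}\label{eq:cocycle}
[K,K'](x)=\rho(K)K'(x)-\rho(K')K(x).
\end{equation}
These observations hold for every Lie algebra of Killing fields.\medskip

\noindent{\em Proof of Theorem \ref{thm:main}.} For each $x\in M^n$, let $\rho_x$, $L_x$, $S_x$ and $D_x$ be given by Proposition \ref{prop:dil}.\medskip

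\noindent{\em Step 1: $\rho$ is smooth on $M^n$.} In local orthonormal tangent and normal frames, $u=(\rho,b_S)$ is a map into $\mathcal X$, and $\Pi\circ u=\sigma+b$ is smooth. Since $\g$ is semisimple, the homomorphisms $\g\to\so(n+p)$ form finitely many $O(n+p)$-orbits, hence a compact set. So $u$ is locally bounded. If $x_i\to x$, every limit point of $u(x_i)$ equals $u(x)$ by Lemma \ref{le:unique}. Thus $u$ is continuous, and it is smooth by Lemma \ref{le:smooth}.

It follows that all the $\rho_x$ are equivalent. Therefore the spans $\V_x$ of $\rho_x(\g)\R^{n+p}$ form a smooth subbundle $\V$ of $M^n\times\R^{n+p}$, whose orthogonal complement consists of the fixed vectors. Let $\nabla^\V$ be the connection on $\V$ obtained by projecting $\tilde\nabla$.

By Proposition \ref{prop:dil}-$(ii)$, $S=T^\perp M\cap\V^\perp$. Hence $S$, $L$ and $D$ are smooth bundles of locally constant rank over an open dense subset $M'$. Over $M'$, set $E=TM\oplus L$, which contains $\V$. For a section $v$ of $E$, write
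$$\tilde\nabla_Xv=\hn_Xv+\phi(X)v,\qquad\hn_Xv\in E,\quad\phi(X)v\in S.$$
Then $\phi(X)Y=\alpha_S(X,Y)$ for tangent $Y$. The curvature $\hat R$ of $\hn$ and the derivatives of the Killing fields are given by
\begin{equation}\label{eq:curv}
\hat R(X,Y)=\phi(X)^*\phi(Y)-\phi(Y)^*\phi(X),\qquad\hn_XK=\rho(K)X.
\end{equation}

\noindent{\em Step 2: $\rho$ is $\hn$-parallel on $M'$.} Work at a point of $M'$, and put $\delta=\delta_X=\hn_X\rho\colon\g\to\so(E)$. Since each $\rho_x$ is a representation,
\begin{equation}\label{eq:delta}
d\delta+\rho\wedge\delta+\delta\wedge\rho=0.
\end{equation}
By (\ref{eq:curv}), $\delta_X(K)Y=\hn_X\hn_YK-\rho(K)\hn_XY$ for tangent $Y$. The tangent part of this vector is
$$R(X,K)Y-A_{\alpha_L(K,Y)}X+A_{\alpha_L(X,Y)}K=A_{\alpha_S(K,Y)}X-A_{\alpha_S(X,Y)}K,$$
which vanishes for $K\in D$. As $\phi(\cdot)K=0$ for such $K$, we also get
\begin{equation}\label{eq:sym}
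\delta_X(K)Y-\delta_Y(K)X=\hat R(X,Y)K=0,\qquad K\in D.
\end{equation}

Fix tangent vectors $y,z$. The elements $K\in D$ for which $\rho(K)y$ and $\rho(K)z$ are tangent form a subspace of codimension at most $4p$ in $\g$. By (\ref{eq:delta}), $\<\delta([K,K'])y,z\>=0$ for any two of them. By Lemma \ref{le:span}, the $\so(TM)$-block of $\delta$ vanishes on all of $\g$.

Let $\mu$ and $\nu$ be the $\Hom(TM,L)$-block and the $\so(L)$-block of $\delta$. The $\so(TM)$-block of (\ref{eq:delta}) is now $b_L^*\wedge\mu+\mu^*\wedge b_L=0$. This is the symmetry condition of Lemma \ref{le:ext}-$(ii)$ with $k=1$, and that lemma applies by Proposition \ref{prop:dil}-$(ii)$ and Lemma \ref{le:reg}-$(ii)$. So $\mu=C_Xb_L$ for a unique $C_X\in\so(L)$, which depends linearly on $X$. Equation (\ref{eq:sym}) becomes
$$C_Xb_L(K)Y=C_Yb_L(K)X,\qquad K\in D.$$
For $(X,Y)$ in a dense set, the pair $(b_L(K)Y,b_L(K)X)$ takes every value in $L\oplus L$. Hence $C=0$ and $\mu=0$. The $\Hom(TM,L)$-block of (\ref{eq:delta}) then reduces to $\nu\wedge b_L=0$, so $\nu=0$ by Lemma \ref{le:ext}-$(i)$.\medskip

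\noindent{\em Step 3: construction of $F$.} By Step 2, $\hn$ preserves $\V$ on $M'$, so it restricts there to $\nabla^\V$. Moreover, $\hat R(X,Y)$ commutes with $\rho$. Thus $\hat R(X,Y)\V_x$ is a submodule of $\V_x$, of dimension at most $2p$ by (\ref{eq:curv}). It is trivial by Lemma \ref{le:span}, hence zero. By continuity, $\nabla^\V$ is flat and $\rho|_\V$ is parallel on all of $M^n$. Since $M^n$ is simply connected, we can identify $\V$ with $M^n\times V$ for an orthogonal $\g$-module $V$ without nonzero fixed vectors.

By (\ref{eq:cocycle}), $K\mapsto K(x)$ is a cocycle of $\rho_x$. By Whitehead's lemma, there is a unique $F(x)\in\V_x$ with
\begin{equation}\label{eq:F}
K(x)=\rho_x(K)F(x)\quad\mbox{for all }K\in\g.
\end{equation}
The section $F$ is smooth, since it solves an injective linear system with smooth coefficients. Differentiating (\ref{eq:F}) on $M'$ gives $\rho(K)(X-\nabla^\V_XF)=0$ for all $K$. Regarding $F$ as a map into $V$, we obtain
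\begin{equation}\label{eq:dF}
F_*X=X_\V
\end{equation}
on $M'$, and then everywhere.

The orthogonal complement of $F_*T_xM$ in $\V_x$ is $\V_x\cap T_x^\perp M$, which proves $(i)$. Since $K(x)\in\V_x$, equation (\ref{eq:dF}) also gives the two metric assertions in $(ii)$, together with $F_*K=\rho(K)F$.

If $\rho_x(K)=0$, then $K$ and $\nabla K$ vanish at $x$, so $K=0$. Thus $\g$ embeds into $\so(V)$, and $G$ is compact by Weyl's theorem. The relation $F_*K=\rho(K)F$ says that $F$ is equivariant for the universal covering group $\tilde G$. The span of $F(M^n)$ is a submodule of codimension at most $p$, so it equals $V$ by Lemma \ref{le:span}. The kernel of $\tilde G\to G$ therefore acts trivially on $V$, and we obtain $\Phi$.\medskip

\noindent{\em Step 4: proof of $(iii)$.} We construct a ruled extension, as in \cite{df,fg}. On $M'$, define
$$\Gamma=\{X\in TM:\phi(X)\V=0\},\qquad\Delta=\{v\in\V:\phi(TM)v=0\}.$$
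Since $\hat R$ vanishes on $\V$, equation (\ref{eq:curv}) gives
\begin{equation}\label{eq:flat}
\<\phi(X)w,\phi(Y)v\>=\<\phi(Y)w,\phi(X)v\>,\qquad v\in\V,\ w\in E.
\end{equation}
Choose $v_0\in\V_x$ so that $\phi(\cdot)v_0$ has maximal rank, and suppose $\phi(X)v_0=0$. For $v\in\V_x$, Lemma \ref{le:reg}-$(i)$ gives $Y$ with $\phi(X)v=\phi(Y)v_0$. Then (\ref{eq:flat}), with $w=v_0$, shows that $\phi(X)v=0$. So $\Gamma_x=\ker\phi(\cdot)v_0$, which has codimension at most $p$.

We claim that
\begin{equation}\label{eq:trans}
\Delta+TM=E.
\end{equation}
Let $K\in D_x$. Extend it to a local section $y\mapsto K_y$ of $D$, and put $v(y)=K_y(y)$. Then $v$ takes values in $\Delta\cap TM$. The $S$-component of the equation expressing the flatness of $\tilde\nabla$ on $v$ is
$$\phi(Y)\hn_Xv=\phi(X)\hn_Yv.$$
For $X\in\Gamma_x$ the right side vanishes, so $\hn_Xv\in\Delta_x$. The normal component of this vector is $b_L(K)X$. These components span $L_x$: a nonzero $\xi\in L_x$ orthogonal to all of them would have $b_\xi(D_x)\subset\Gamma_x^\perp$, contrary to Proposition \ref{prop:dil}-$(ii)$. This proves (\ref{eq:trans}).

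Now restrict to the open dense subset of $M'$ where $\Delta$ has locally constant rank. Near one of its points, choose a subbundle $\Lambda\subset\Delta$ with $E=TM\oplus\Lambda$, and define
$$h\colon\Lambda\to\R^{n+p},\qquad h(\lambda)=f(x)+\lambda\quad\mbox{for }\lambda\in\Lambda_x.$$
Because $\phi(\cdot)\Lambda=0$, the differential of $h$ at $\lambda\in\Lambda_x$ takes values in $E_x$. It is an isomorphism onto $E_x$ along the zero section, hence on a neighborhood $\mathcal N$ of it.

Give $\mathcal N$ the metric induced by $h$. Its tangent bundle with the Levi-Civita connection is the pullback of $(E,\hn)$. So the pullback of $\V$ is spanned by parallel vector fields. By the local de Rham theorem, after shrinking we may regard $\mathcal N$ as an open subset of a Riemannian product $B\times V$. By (\ref{eq:dF}), the $V$-component of the zero section is $F$, after a translation. The differential of its $B$-component $\beta$ is the projection of $TM$ to $E\cap\V^\perp$. This projection is surjective by (\ref{eq:trans}), and it annihilates the Killing fields by (\ref{eq:F}).\qed

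\noindent{\em Proof of Corollary \ref{cor:equiv}.} Suppose first that $\phi(\cdot)\V=0$ on $M'$. Then $\tilde\nabla$ preserves $\V$ on $M'$, hence on $M^n$. So $V$ is a fixed subspace of $\R^{n+p}$. By (\ref{eq:dF}) and (\ref{eq:F}), $f_V-F$ is constant and $f_{V^\perp}$ is $G$-invariant. Thus $f$ is equivariant.

Otherwise, at each point of a nonempty open subset of $M'$ there is a vector $\eta=\phi(Y)v\neq0$ with $v\in\V$. By (\ref{eq:trans}), $\eta=\alpha_S(Y,Z)$ for some tangent vector $Z$, so $A_\eta\neq0$. By (\ref{eq:flat}), $A_\eta$ vanishes on $\Gamma$, so its rank is at most $p$. This proves $(i)$.

In $(ii)$ we have $\dim B\leq1$, because $\beta$ is a submersion whose differential vanishes along the orbits. So $B\times V$ is flat.\qed

\begin{remark}\label{re:sharp}{\em A small ball in the hyperbolic space $H^m$ has an isometric immersion into $\R^{2m-1}$, by Schur's classical example. Take a small smooth $SO(m)$-invariant sphere $M^m\subset H^m\times\R$ that contains a ball of $H^m\times\{0\}$ centered at the fixed point $o$. Then $M^m$ has an isometric immersion of codimension $p=m$, and $r(SO(m))=p-3$.

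Suppose a map $F$ as in Theorem \ref{thm:main} existed. For large $m$, the bound $\dim V\leq2m$ would force $V$ to be a sum of standard modules. The orbit at distance $t$ from $o$ would then be mapped isometrically onto a round sphere of radius $|F|$, so $|F|=\sinh t>t$ on it. Since $F(o)=0$, this contradicts $(ii)$.}
\end{remark}

\section{Proof of Theorem \ref{thm:any}}

We first show, by induction on $p$, that every Gauss pair has a dilation after restriction to a subalgebra of codimension at most $33p^5$. For $p=0$ there is nothing to prove.

Start with $S=0$ and $D=\g$. As long as there is a nonzero $\xi\in N$ orthogonal to $S$ with $\rank b_\xi|_D<4p$, add $\xi$ to $S$ and replace $D$ by $D\cap\ker b_\xi$. When this stops, put $L=N\cap S^\perp$. Then $D$ has codimension $q\leq p(4p-1)$, we have $b_S|_D=0$, and $\rank b_\xi|_D\geq4p$ for all nonzero $\xi\in L$.

If $S=0$, Lemma \ref{le:type} gives a dilation on all of $\g$. Otherwise, let $u_1,\dots,u_q$ be given by Lemma \ref{le:low}. Each $du_i$ has rank at most $2q+4p$. Its kernel is the coadjoint stabilizer of $u_i$, which is a subalgebra, and $u_i$ vanishes on the brackets of this subalgebra. Therefore
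$$\mathfrak h=\bigcap_i(\ker du_i\cap\ker u_i)$$
is a subalgebra. Its codimension is at most
$$q(2q+4p+1)\leq32p^4+2p^2-p\leq33p^4.$$
On $\mathfrak h$ we have $b_S^*\wedge b_S=0$, so $(\sigma,b_L)$ restricts to a Gauss pair with $\dim L<p$. The induction hypothesis completes the argument, since $33p^4+33(p-1)^5\leq33p^5$.

Apply this to the pair (\ref{eq:pair}) at $x$, obtaining a subalgebra $\g'$ and a dilation $\rho$. For $K\in\g'$, define
$$\tilde K(w)=K(x)+\rho(K)(w-f(x)),\qquad w\in\R^{n+p}.$$
By (\ref{eq:cocycle}), $K\mapsto\tilde K$ is a homomorphism, and it satisfies the two identities in the statement. It is injective because a Killing field is determined by its value and its covariant derivative at one point.\qed

\section{Proofs of Corollary \ref{cor:stiefel} and Theorem \ref{thm:hom}}

We need to recognize linear orbits of small codimension. For this we use the standard list of small modules. If $\g$ is a classical simple Lie algebra of rank $l\geq12$, then every nontrivial irreducible complex module of dimension at most $\dim\g+l$ is, up to duality, the standard module, the adjoint module, or a constituent of the exterior or symmetric square of the standard module. This follows from Weyl's dimension formula. See also \cite[Theorem 5.1]{lu}, taken in large characteristic, where the list is given up to dimension $l^3/8$ in type $A$ and $l^3$ in the other types.

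\begin{lemma}\label{le:orbits}
Let a compact connected semisimple group $G$ act orthogonally on $V$, with finite kernel and with an orbit of codimension at most $c$.
\begin{itemize}
\item[$(i)$] The Lie algebra $\g$ has at most $c(2c+1)$ simple ideals.
\item[$(ii)$] If $V$ has no nonzero fixed vector and $r(G)\geq\max\{6c,30\}$, then every orbit of codimension at most $c$ is a product of Stiefel manifolds.
\end{itemize}
\end{lemma}
\proof Decompose $V$ into irreducible summands. An orbit lies in the product of its projections, each of which has positive codimension. So there are at most $c$ summands, and each summand $W$ has an orbit of codimension at most $c$.

Let $\g_W$ be the sum of the simple ideals that act nontrivially on $W$, and suppose that $\g_W=\g'\oplus\g''$ with nonzero ideals. Complex irreducible modules of a direct sum are tensor products. Hence $W=\F^{a\times b}$ for some $\F\in\{\R,\C,\Hy\}$, with $\g'$ and $\g''$ acting by left and right multiplication by skew-Hermitian matrices. Singular values are invariant, so $\min\{a,b\}\leq c$. Thus one of $\g'$, $\g''$ has rank at most $c$. It follows that $\g_W$ has at most $2c+1$ simple ideals, which proves $(i)$.

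In $(ii)$, every simple ideal is classical, of rank $l\geq r(G)/2\geq\max\{3c,15\}$. By the preceding paragraph, each $\g_W$ is simple. Since $\dim W\leq\dim\g_W+c$, the irreducible constituents of $W_\C$ are in the list above.

Unless it is standard, $W$ is therefore a space of symmetric, skew-symmetric, Hermitian or skew-Hermitian matrices, possibly with zero trace. The normal forms of such matrices give at least $l/2>c$ independent invariants, which is impossible. Hence
$$V=\bigoplus_i\F_i^{m_i\times k_i},\qquad\sum_ik_i\leq c,$$
and the $i$-th simple factor acts only on the $i$-th summand, by left multiplication by $SO(m_i)$, $SU(m_i)$ or $Sp(m_i)$. Note that $m_i\geq r(G)\geq k_i+2$.

Suppose the orbit of $(A_i)$ has codimension at most $c$. Its span is $V$ by Lemma \ref{le:span}, so each $A_i$ has linearly independent columns. The orbit is then the product of the Stiefel manifolds with $Q_i=A_i^*A_i$.\qed

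\noindent{\em Proof of Corollary \ref{cor:stiefel}.} By Theorem \ref{thm:main}, $F$ is a Riemannian covering onto an orbit of codimension at most $p$. By Lemma \ref{le:orbits}-$(ii)$, this orbit is a product of Stiefel manifolds. It is simply connected, so $F$ is an isometry onto it.\qed

\noindent{\em Proof of Theorem \ref{thm:hom}.} Since $M^n$ is compact and simply connected, the semisimple part $G$ of the identity component of its isometry group is transitive.

We first bound the number of simple ideals of $\g$. Let $\g'$ be given by Theorem \ref{thm:any}, and let $\mathfrak m$ be its orthogonal complement for the Killing form, so that $\dim\mathfrak m\leq c_1=33p^5$. The kernel $\g''$ of the adjoint action $\g'\to\so(\mathfrak m)$ is an ideal of $\g'$ that commutes with $\mathfrak m$. Hence it is an ideal of $\g$, of codimension at most $c_2=c_1(c_1+1)/2$.

By Theorem \ref{thm:any}, the compact simply connected group with Lie algebra $\g''$ acts on $\R^{n+p}$ by rigid motions, with finite kernel and with an orbit of dimension at least $n-c_2$. It has a fixed point, so Lemma \ref{le:orbits}-$(i)$ applies with $c=p+c_2$. Thus the number of simple ideals of $\g$ is at most a constant $s(p)$.

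Now start with $\g_1=\g$, and write $q$ for the current codimension of $\g_1$ in $\g$. As long as $\g_1$ has a simple ideal $\mathfrak s$ with
$$r(\mathfrak s)<\max\{6(p+q),30\},$$
remove $\mathfrak s$ from $\g_1$. The dimension of $\mathfrak s$ is bounded in terms of $p$ and $q$, and there are at most $s(p)$ steps. So the final value of $p+q$ is at most a constant $c(p)$.

Let $G_1$ be the closed connected normal subgroup with Lie algebra $\g_1$. Then $M_0=M^n/G_1$ is a homogeneous space of $G/G_1$, of dimension at most $q$. The projection $\pi$ is a Riemannian submersion for the quotient metric. If $G_1$ is trivial, take $V=0$.

Otherwise $r(G_1)\geq\max\{6(p+q),30\}$, and Theorem \ref{thm:main} applied to $G_1$ gives $F\colon M^n\to V$. It maps each fiber of $\pi$ by a Riemannian covering onto an orbit of dimension at least $n-q$, hence of codimension at most $p+q$. By Lemma \ref{le:orbits}-$(ii)$, this orbit is a product of Stiefel manifolds. It is simply connected, so the covering is an isometry, which proves $(i)$.

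By Theorem \ref{thm:main}-$(ii)$, the difference between the metric of $M^n$ and $F^*\<\,,\,\>$ is positive semidefinite and has the vertical vectors in its kernel. It is also $G_1$-invariant. Hence it descends to a tensor $g_0$ on $M_0$, which proves $(ii)$.\qed

\end{document}
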